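\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}

\title{An elementary convexity proof of the multilinear Kakeya inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the multilinear Kakeya inequality, with no loss, from two elementary estimates for second differences of convex functions. The proof needs no induction on scales, no topology, and no existence or regularity theorem from optimal transport.
\end{abstract}

\maketitle

The multilinear Kakeya inequality limits how much $n$ transverse families of tubes in $\RR^n$ can overlap. Bennett, Carbery, and Tao \cite{BCT} introduced it to prove their multilinear restriction theorem. Through that theorem it underlies the restriction estimates of Bourgain and Guth \cite{BG} and the decoupling theorem of Bourgain and Demeter \cite{BD}.

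Several proofs are known. The one in \cite{BCT} uses heat flow. Guth reached the endpoint in \cite{G1} using polynomials and algebraic topology, and Carbery and Valdimarsson \cite{CV} reduced the topology to the Borsuk--Ulam theorem. In \cite{G2}, Guth gave a short proof, with a small loss, by iterating the Loomis--Whitney inequality over many scales. Very recently, He and Jian \cite{HJ} proved the endpoint estimate by optimal transport. They report that Brazitikos and Carbery \cite{BC} independently found a closely related approach. Our aim is a proof that is brief and also uses nothing beyond calculus and the basic properties of convex functions.

Fix $n \ge 2$. For each $j = 1, \dots, n$, we are given lines $l_{j,1}, \dots, l_{j,N_j}$ in $\RR^n$, with repetitions allowed. Let $T_{j,a}$ be the characteristic function of the tube of radius $1$ around $l_{j,a}$.

\begin{theorem} \label{main}
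If the angle between $l_{j,a}$ and the $x_j$-axis is at most $(10n)^{-1}$ for all $j$ and $a$, then
\begin{equation} \label{mk}
\int_{\RR^n} \prod_{j=1}^n \Big( \sum_{a=1}^{N_j} T_{j,a} \Big)^{\frac{1}{n-1}} \le C_n \prod_{j=1}^n N_j^{\frac{1}{n-1}}.
\end{equation}
\end{theorem}

This is the endpoint estimate of \cite{G1}. It contains the main theorem of \cite{G2}, in which the integral is taken over a cube of side $S \ge 1$ and $C_n$ is replaced by $C_\eps S^\eps$. Unlike the proof in \cite{G2}, ours involves no reduction to small angles, no Loomis--Whitney inequality, and no iteration.

The closest earlier work is \cite{HJ}, which adapts an argument of Serre \cite{S}. The plan of finding a convex Lipschitz function adapted to the integrand, and integrating its second derivatives along the tubes, belongs to these papers and to \cite{BC}. In \cite{HJ} the function solves a Monge--Amp\`ere equation $\det \nabla^2 \phi = \mu$. This takes Brenier's theorem \cite{Br} to produce $\phi$, Alexandrov's theorem to define its Hessian, and McCann's change of variables theorem \cite{M} to verify the equation. For straight tubes, those three theorems carry nearly all the difficulty. The new point here is that all three can be dropped. Any \emph{approximate} minimizer of the Kantorovich dual functional satisfies a lower bound on its second \emph{differences}, by a single comparison (Lemma \ref{key}). With well-chosen step lengths, that bound is enough. We solve no equation and do not even need a minimizer to exist.

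Some other ingredients are also borrowed. Perturbing the dual functional is the basis of Gangbo's proof \cite{Ga} of Brenier's theorem. Trapping the slopes of a convex function in a polar body is standard in Monge--Amp\`ere theory \cite{F}, and a version with second differences appears in discrete maximum principles \cite{KT}. The formulation in terms of unit cubes comes from \cite{G1, CV}.

\section{The proof}

We write $X \lesssim Y$ if $X \le CY$ with $C$ depending only on $n$.

\subsection{Reduction to unit cubes}

The letter $q$ always denotes a closed unit cube of the integer lattice, and $\frac12 q$ is the concentric cube of side $\frac12$. Let $v_{j,a}$ be a unit vector parallel to $l_{j,a}$. Let $A_j(q)$ be the set of those $a$ for which the tube around $l_{j,a}$ meets $q$, and put
$$ N_j(q) := \# A_j(q), \qquad G(q) := \prod_{j=1}^n \Big( \frac{N_j(q)}{N_j} \Big)^{\frac{1}{n-1}}. $$

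\begin{theorem} \label{cubes}
If $|\det(v_{1,a_1}, \dots, v_{n,a_n})| \ge \nu > 0$ for all $a_1, \dots, a_n$, then $\sum_q G(q) \lesssim \nu^{-\frac{2}{n-1}}$.
\end{theorem}

This implies Theorem \ref{main}. On $q$, the integrand in \eqref{mk} is at most $G(q) \prod_j N_j^{1/(n-1)}$. Also, we can choose signs so that $v_{j,a}$ is within $(10n)^{-1}$ of the coordinate vector $e_j$. The matrix $(v_{1,a_1}, \dots, v_{n,a_n})$ is then within $\frac12$ of the identity in operator norm, so we may take $\nu = 2^{-n}$.

\subsection{Second differences along a tube}

For $\phi : \RR^n \to \RR$ and $w \in \RR^n$, set
$$ \Delta_w \phi(x) := \phi(x+w) + \phi(x-w) - 2\phi(x). $$
This is nonnegative when $\phi$ is convex. If $\phi$ is also Lipschitz, then its slope along a line can increase only by a bounded amount, and this limits its second differences along a tube.

\begin{lemma} \label{tube}
Let $\phi$ be convex and $\sqrt n$-Lipschitz, and let $l$ be a line with unit direction $v$. For any finite set of cubes $q$ meeting the tube of radius $1$ around $l$, and any numbers $0 < h_q \le \frac14$,
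$$ \sum_q h_q^{-2} \int_{\frac12 q} \Delta_{h_q v} \phi \lesssim 1. $$
\end{lemma}

\begin{proof}
After mollifying, we may assume that $\phi$ is smooth. By Taylor's formula,
$$ h^{-2} \Delta_{hv} \phi(x) = \int_{-1}^1 (1 - |s|) \, \partial_v^2 \phi(x + shv) \, ds. $$
Since $\partial_v^2 \phi \ge 0$ and $\frac12 q + s h_q v \subset q$, the term belonging to $q$ is at most $\int_q \partial_v^2 \phi$. The cubes all lie within distance $1 + \sqrt n$ of $l$. On every line parallel to $l$, the integral of $\partial_v^2 \phi$ is at most $2\sqrt n$, because $|\partial_v \phi| \le \sqrt n$. Now apply Fubini's theorem.
\end{proof}

\subsection{The variational argument}

The next lemma supplies a convex function whose second differences are large wherever a given density is large.

\begin{lemma} \label{key}
Let $\mu$ be a compactly supported probability density on $\RR^n$, and let $\eta > 0$. There is a convex $\sqrt n$-Lipschitz function $\phi$ with the following property. Given $x, w_1, \dots, w_n \in \RR^n$, put
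$$ D := |\det(w_1, \dots, w_n)|, \qquad U := \Big\{ \sum_j s_j w_j : |s_j| \le \tfrac{1}{2n} \text{ for all } j \Big\}. $$
If $D \ge \eta$, and $\mu \ge m$ on $x + U$ for some number $m \ge \eta$, then
\begin{equation} \label{lower}
\sum_{j=1}^n \Delta_{w_j} \phi(x) \ge \frac{(mD^2)^{1/n}}{16n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B = [-\frac12, \frac12]^n$. For a bounded Borel function $\psi$ on $B$, define
$$ \psi^*(z) := \sup_{p \in B} \big( p \cdot z - \psi(p) \big), \qquad J(\psi) := \int_B \psi + \int_{\RR^n} \psi^* \mu. $$
Each $\psi^*$ is convex and $\sqrt n$-Lipschitz. Integrating $\psi(p) + \psi^*(z) \ge p \cdot z$ against $\mu(z) \, dz \, dp$ shows that $J \ge 0$. So we can fix $\psi$ with $J(\psi) < \inf J + \delta$, where $\delta := \eta^{2 + 3/n} / (32 n^{n+1})$. We take $\phi := \psi^*$.

Call the right side of \eqref{lower} $t$, and suppose that \eqref{lower} fails. Then $\Delta_{w_j} \phi(x) \le t$ for each $j$. Let $p_0$ be the slope of a supporting plane of $\phi$ at $x$, so that
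\begin{equation} \label{below}
\phi(x+y) \ge \phi(x) + p_0 \cdot y \qquad \text{for all } y \in \RR^n.
\end{equation}
Using this with $y = -w$, together with $\Delta_w \phi(x) \le t$, gives
\begin{equation} \label{above}
\phi(x+w) \le \phi(x) + p_0 \cdot w + t \qquad \text{for } w \in \{\pm w_1, \dots, \pm w_n\}.
\end{equation}
We now raise $\psi$ on a small set of slopes near $p_0$. Let
$$ V := \{ p \in B : |(p - p_0) \cdot w_j| \le 4t \text{ for all } j \}, \qquad \tilde\psi := \psi + t \chi_V. $$
Clearly $\tilde\psi^* \le \phi$ everywhere. We claim that $\tilde\psi^* \le \phi - t$ on $x + U$. That is,
$$ p \cdot (x+y) - \tilde\psi(p) \le \phi(x+y) - t \qquad \text{for all } y \in U, \ p \in B. $$
For $p \in V$ this is the definition of $\phi$. For $p \notin V$, choose $w \in \{\pm w_1, \dots, \pm w_n\}$ to maximize $M := (p - p_0) \cdot w$. Then $M > 4t$ and $(p - p_0) \cdot y \le M/2$. By the definition of $\phi(x+w)$, and then by \eqref{above} and \eqref{below},
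\begin{align*}
p \cdot (x+y) - \psi(p) &\le \phi(x+w) + p \cdot (y - w) \\
&\le \phi(x+y) + t + (p - p_0) \cdot (y - w) \\
&\le \phi(x+y) + t - M/2 \le \phi(x+y) - t.
\end{align*}
This proves the claim.

Finally, $|U| = n^{-n} D$ and $|V| \le (8t)^n / D = (2n)^{-n} mD \le \frac12 m|U|$. Hence
$$ J(\psi) - J(\tilde\psi) \ge tm|U| - t|V| \ge \tfrac12 tm|U| \ge \delta, $$
which contradicts the choice of $\psi$.
\end{proof}

We now prove Theorem \ref{cubes} by comparing the two lemmas. Fix any finite nonempty set of cubes with $G(q) > 0$. From here on $q$ ranges over this set, and it suffices to bound $I := \sum_q G(q)$. Define
$$ \mu := \frac1I \sum_q G(q) \chi_q, \qquad h_j(q) := \frac14 \Big( \frac{N_j(q)}{N_j} \Big)^{1/2} \le \frac14. $$
Let $\phi$ be given by Lemma \ref{key}, with $\eta$ smaller than all the numbers $G(q)/I$ and $\nu \prod_j h_j(q)$.

Take $x \in \frac12 q$ and $a_j \in A_j(q)$, and put $w_j = h_j(q) v_{j,a_j}$. Then $x + U \subset q$, so we may use $m = G(q)/I$. Also $D^2 \ge \nu^2 \prod_j h_j(q)^2 = 16^{-n} \nu^2 G(q)^{n-1}$. Thus \eqref{lower} gives
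$$ \nu^{2/n} I^{-1/n} G(q) \lesssim \sum_{j=1}^n \Delta_{h_j(q) v_{j,a_j}} \phi(x). $$
Average each $a_j$ over $A_j(q)$, and integrate over $x \in \frac12 q$. Since $N_j(q) = 16 N_j h_j(q)^2$, the result is
$$ \nu^{2/n} I^{-1/n} G(q) \lesssim \sum_{j=1}^n \frac{1}{N_j} \sum_{a \in A_j(q)} h_j(q)^{-2} \int_{\frac12 q} \Delta_{h_j(q) v_{j,a}} \phi. $$
Sum over $q$ and apply Lemma \ref{tube} to each line $l_{j,a}$. We get
$$ \nu^{2/n} I^{1 - 1/n} \lesssim \sum_{j=1}^n \frac{1}{N_j} \sum_{a=1}^{N_j} 1 = n. $$
So $I \lesssim \nu^{-2/(n-1)}$. Theorems \ref{cubes} and \ref{main} are proved. \qed

\section{Other directions and weights}

Both of the variants recorded in Section 2 of \cite{G2} come out of the same proof, again with no factor $S^\eps$. The first relaxes the condition on the directions.

\begin{cor} \label{directions}
If $|\det(v_{1,a_1}, \dots, v_{n,a_n})| \ge \nu > 0$ for all $a_1, \dots, a_n$, then
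$$ \int_{\RR^n} \prod_{j=1}^n \Big( \sum_a T_{j,a} \Big)^{\frac{1}{n-1}} \lesssim \nu^{-\frac{2}{n-1}} \prod_{j=1}^n N_j^{\frac{1}{n-1}}. $$
\end{cor}

\begin{proof}
Bound the integrand on each cube $q$ by $G(q) \prod_j N_j^{1/(n-1)}$ and use Theorem \ref{cubes}.
\end{proof}

The polynomial method \cite{G1} gives the better factor $\nu^{-1/(n-1)}$, which we do not recover. The second variant attaches a weight to each tube.

\begin{cor}
Under the hypothesis of Corollary \ref{directions}, for all numbers $\lambda_{j,a} \ge 0$,
$$ \int_{\RR^n} \prod_{j=1}^n \Big( \sum_a \lambda_{j,a} T_{j,a} \Big)^{\frac{1}{n-1}} \lesssim \nu^{-\frac{2}{n-1}} \prod_{j=1}^n \Big( \sum_a \lambda_{j,a} \Big)^{\frac{1}{n-1}}. $$
\end{cor}

\begin{proof}
Discard the tubes of weight zero. Repeat the argument with $\sum_a \lambda_{j,a}$ in place of $N_j$ and $\sum_{a \in A_j(q)} \lambda_{j,a}$ in place of $N_j(q)$, averaging over $A_j(q)$ with weights proportional to $\lambda_{j,a}$.
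\end{proof}

\section{On curved tubes}

Lemma \ref{tube} relies on the straightness of the tubes. As a result, our proof does not give the extension in \cite[Theorem 7]{G2} to Lipschitz curves with small Lipschitz constant. For $n \ge 3$, no lossless argument can cover that case: \cite[Proposition 3.1]{HJ} shows that the endpoint estimate fails for such curves. For endpoint estimates under $C^2$ bounds, see \cite{HJ, BC}.

\end{document}
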